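# Finite-Blocklength Limits of Bosonic Gaussian Channels under Maximal and Average Photon-Number Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block codes for phase-insensitive bosonic Gaussian channels are studied under equal, maximal and average limits on the number of transmitted photons. Codewords may be entangled and the decoder is unrestricted. We derive a lower bound on the error probability for each constraint, together with an upper bound that matches them asymptotically. Under a maximal constraint, these bounds determine the channel dispersion and the strong converse exponent. Under an average constraint, they determine the first two terms of the logarithm of the optimal code size. Coherent states achieve the capacity of these channels, but are strictly suboptimal in the second term.

## I. Introduction

This paper concerns the transmission of classical messages over $n$ uses of a phase-insensitive bosonic Gaussian channel, the standard quantum model of optical links with loss, amplification and thermal noise. The transmitter obeys one of three constraints: (i) equal (all codewords contain the same number of photons); (ii) maximal (no codeword can be found with more photons than a threshold); or (iii) average (only the expected number of photons is limited).

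Suppose the channel has power gain $\tau$ and adds $\nu$ noise photons per mode. With a budget of $\Upsilon$ photons per mode, its capacity is
$$C(\Upsilon)=g(\tau\Upsilon+\nu)-g(\nu),\qquad g(x)=(x+1)\log(x+1)-x\log x,\tag{1}$$
and coherent states achieve it [1], [2]. Wilde and Winter [3] showed that the strong converse fails under an average constraint. They proved it for the pure-loss channel under a constraint of maximal type, and Bardhan *et al.* [4] extended that result to all phase-insensitive channels.

Wilde, Renes and Guha [5] initiated the second-order analysis. For the pure-loss channel with transmissivity $\eta$, they obtained an achievable normal approximation with variance
$$\eta\Upsilon(1+\eta\Upsilon)\log^2\Big(1+\frac1{\eta\Upsilon}\Big),\tag{2}$$
and left open whether it is optimal. The finite-dimensional theory of [6] does not cover this setting. Recently, [7, App. J] gave an exponential converse for a family of Gaussian signals, noting that it need not give the optimal exponent over arbitrary inputs. To our knowledge, neither the dispersion nor the strong converse exponent over arbitrary inputs has been determined for any noisy channel in this family.

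For the classical Gaussian channel these questions are well understood, through Shannon's cone-packing bound [8], the meta-converse [9], and the analysis of average power constraints by Yang *et al.* [10]. Our approach comes from Vazquez-Vilar [11]. There, the hypothesis test in the meta-converse is split into one test per energy shell, and each of these is evaluated by symmetry. The shells are then recombined by monotonicity under a maximal constraint, and by a convex envelope under an average constraint.

Two obstacles arise for bosonic channels. First, states with the same photon number are not all equivalent under the symmetries of the channel. We identify the best state in each shell using a majorization theorem of Lieb and Solovej [12]. Second, a codeword may be a superposition of several shells. We show that this is worth only $O(\log n)$ nats in the converse.

Let $M^\star$ be the largest code size with error probability at most $\epsilon\in(0,1)$, and let $\mathsf Q$ be the Gaussian tail function. The contributions are the following.

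1. We prove a bosonic cone-packing bound, and a random coding bound of the same form. Under an equal constraint they determine $\log M^\star$ up to $O(1)$.

2. Under a maximal constraint,
$$\log M^\star=nC(\Upsilon)-\sqrt{nV(\Upsilon)}\,\mathsf Q^{-1}(\epsilon)+O(\log n),$$
where, with $\lambda_1=\log\big(1+\frac1{\tau x+\nu}\big)$ and $\lambda_0=\log\big(1+\frac1\nu\big)$,
$$V(x)=x\tau(2\nu+1-\tau)\lambda_1^2+\nu(\nu+1)(\lambda_0-\lambda_1)^2.\tag{3}$$
The last term is zero if $\nu=0$. For pure loss, $V(\Upsilon)$ equals (2) multiplied by $(1-\eta)/(1+\eta\Upsilon)$, so the question of [5] has a negative answer. We also find the strong converse exponent.

3. Under an average constraint, with $x=\Upsilon/(1-\epsilon)$,
$$\log M^\star=nC(x)-\sqrt{V(x)\,n\log n}+O(\sqrt n).$$

4. For codes made of coherent states, the corresponding expansions hold with the strictly larger variance
$$\tilde V(x)=V(x)+x\tau^2\lambda_1^2.\tag{4}$$

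Section II describes the model. Sections III, IV and V give the bounds for equal, maximal and average constraints. Section VI evaluates them asymptotically, Section VII gives examples, and Section VIII concludes.

## II. System Model and Preliminaries

Logarithms are natural and $n\ge2$. The Fock space of $n$ modes is $\bigoplus_{k\ge0}\mathcal H_k$, where the *shell* $\mathcal H_k$ is the eigenspace of the total photon number $\hat N$ with eigenvalue $k$. Its projector is $\Pi_k$ and its dimension is $d_k=\binom{n+k-1}{k}$. For a multi-index $\mathbf s$, write $\hat a^{\mathbf s}=\prod_i\hat a_i^{s_i}$, $\mathbf s!=\prod_i s_i!$ and $|\mathbf s|=\sum_i s_i$.

The channel $\mathcal N$ is a pure-loss channel of transmissivity $\eta\in(0,1]$ followed by a quantum-limited amplifier of gain $G\ge1$. Thus $\tau=\eta G$ and $\nu=G-1$. Every thermal attenuator, noisy amplifier and additive-noise channel has this form [13]. We exclude the identity channel $\eta=G=1$. On $n$ modes, the two stages have Kraus operators
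$$\sqrt{\frac{(1-\eta)^{|\mathbf s|}}{\mathbf s!}}\;\eta^{\hat N/2}\hat a^{\mathbf s}\qquad\text{and}\qquad\sqrt{\frac{(1-1/G)^{|\mathbf s|}}{G^n\,\mathbf s!}}\;(\hat a^\dagger)^{\mathbf s}G^{-\hat N/2}.\tag{5}$$
The map $\mathcal N^{\otimes n}$ commutes with unitary changes of the mode basis. Each Kraus operator shifts the photon number by a fixed amount, so
$$\sum_k\Pi_k\,\mathcal N^{\otimes n}(\rho)\,\Pi_k=\mathcal N^{\otimes n}\Big(\sum_j\Pi_j\rho\,\Pi_j\Big).\tag{6}$$

### A. Photon-number constrained codebooks

A code consists of $n$-mode states $\rho_1,\dots,\rho_M$ and a measurement $\{\Lambda_m\}$. Its error probability and its photon-number law are
$$P_{\rm e}=1-\frac1M\sum_m\operatorname{tr}\big[\Lambda_m\mathcal N^{\otimes n}(\rho_m)\big],\qquad p(j)=\frac1M\sum_m\operatorname{tr}[\Pi_j\rho_m].$$
Fix $\Upsilon>0$ and let $J=\lfloor n\Upsilon\rfloor$. The constraints are:

1. Equal: $p(J)=1$.
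2. Maximal: $p(j)=0$ for $j>J$.
3. Average: $\sum_j j\,p(j)\le n\Upsilon$.

For $i\in\{\rm e,m,a\}$, let $\epsilon_i^\star(n,M)$ be the infimum of $P_{\rm e}$ under constraint $i$. Let $M_i^\star(n,\epsilon)$ be the largest size of such a code with $P_{\rm e}\le\epsilon$.

### B. Number states of a single mode

For a unit vector $u\in\mathbb C^n$, let $|j;u\rangle$ have $j$ photons in mode $u$ and none in the modes orthogonal to it. For $0\le b\le k$, let $E^u_{k,b}$ project onto the states of $\mathcal H_k$ with exactly $b$ photons outside mode $u$. With $d_{-1}=0$, its rank is
$$e_b=d_b-d_{b-1}=\frac{n-1}{n-1+b}\,d_b.$$

Take the following independent random variables. The variables $\zeta_0,\zeta_1,\dots$ are geometric on $\{0,1,\dots\}$ with mean $\nu$. Each of $\xi_1,\xi_2,\dots$ is zero with probability $1-\eta$, and otherwise is distributed as $1+\zeta_0$. The variable $U$ is uniform on $(0,1)$. Then
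$$\mathbb E\xi_1=\tau,\qquad \mathbb E\xi_1^2=\tau(2\nu+1),\qquad \operatorname{Var}\xi_1=\tau(2\nu+1-\tau)>0.$$
Let $\mathbb P_j$ be the law of
$$L=\zeta_0+\sum_{t=1}^j\xi_t,\qquad B=\sum_{t=1}^{n-1}\zeta_t,\qquad K=L+B,\qquad D=d_{B-1}+Ue_B.$$

By (5), loss keeps each photon with probability $\eta$. The amplifier adds to $i$ photons in one mode a sum of $i+1$ geometric variables. The $n-1$ empty modes emerge in a product thermal state, which is uniform at each fixed photon number. Hence
$$\mathcal N^{\otimes n}(|j;u\rangle\langle j;u|)=\sum_{b\le k}\mathbb P_j[K=k,B=b]\,\frac{E^u_{k,b}}{e_b}.\tag{7}$$

Our bounds are expressed through three information variables:
$$S^-=\log\frac{d_K}{d_B},\qquad S=\log\frac{d_K}{D},\qquad S^+=S-\log\pi_K,$$
where $\pi_k=n^k/(n+1)^{k+1}$ is a probability mass function. Increasing $j$ can only increase $K$, and leaves $B$ and $D$ unchanged. All three variables are therefore stochastically nondecreasing in $j$.

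### C. Two known results

For a positive operator $X$ of finite rank and a real $r\ge0$, define
$$\|X\|_{(r)}=\max\{\operatorname{tr}TX:\ 0\le T\le I,\ \operatorname{tr}T\le r\}.$$
This is the sum of the $r$ largest eigenvalues, interpolated linearly in $r$. It is subadditive and positively homogeneous.

For fixed $k$ and $u$, call an operator $\sum_b w_bE^u_{k,b}$ *aligned* if $w_0\ge w_1\ge\dots\ge0$. A single $T$ is optimal for all aligned operators, so $\|\cdot\|_{(r)}$ is additive on them.

Define
$$\mathcal T_s(\rho)=\sum_{|\mathbf s|=s}\frac{(\hat a^\dagger)^{\mathbf s}\rho\,\hat a^{\mathbf s}}{\mathbf s!}.$$
This is the part of the amplifier that adds $s$ photons, and is proportional on each shell to the optimal cloning map [14]. A computation in the number basis gives the aligned operator
$$\mathcal T_{k-i}(|i;u\rangle\langle i;u|)=\sum_{b=0}^k\binom{k-b}{i}E^u_{k,b}.\tag{8}$$

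**Lemma 1 (Lieb and Solovej [12]).** *For every state $\rho$ on $\mathcal H_i$, every integer $s\ge0$ and every $r\ge0$,*
$$\|\mathcal T_s(\rho)\|_{(r)}\le\|\mathcal T_s(|i;u\rangle\langle i;u|)\|_{(r)}.$$

Appendix A recalls their proof.

**Lemma 2 (Gao [15]).** *For a state $\omega$ and projectors $P_1,\dots,P_t$,*
$$1-\operatorname{tr}[P_t\cdots P_1\,\omega\,P_1\cdots P_t]\le4\sum_i\operatorname{tr}[(I-P_i)\omega].$$

## III. Bounds for Equal Photon-Number Constraints

### A. Cone-packing bound

**Theorem 1 (Converse, equal constraint).** *Every code with $p(j)=1$ for some $j$ satisfies*
$$P_{\rm e}\ge\mathbb P_j[S<\log M].\tag{9}$$

The proof rests on the next lemma, which says that $|j;u\rangle$ is the best input in its shell, for all output shells at once.

**Lemma 3.** *The function $F_{j,k}(r)=\mathbb P_j[K=k,D\le r]$ is concave on $[0,\infty)$. For every state $\rho$ on $\mathcal H_j$,*
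$$\|\Pi_k\mathcal N^{\otimes n}(\rho)\Pi_k\|_{(r)}\le F_{j,k}(r).$$

*Proof.* Since $\sum_{|\mathbf s|=s}(\hat a^\dagger)^{\mathbf s}\hat a^{\mathbf s}/\mathbf s!=\binom{\hat N}{s}$, the loss stage maps $\rho$ to
$$\sum_i\binom ji\eta^i(1-\eta)^{j-i}\rho_i,$$
where each $\rho_i$ is a state on $\mathcal H_i$. Applying the amplifier gives
$$\Pi_k\mathcal N^{\otimes n}(\rho)\Pi_k=\sum_{i\le\min(j,k)}w_i\,\mathcal T_{k-i}(\rho_i),$$
with weights $w_i\ge0$ that do not depend on $\rho$. If $\rho$ is the number state $|j;u\rangle$, then $\rho_i$ is $|i;u\rangle$.

By subadditivity, Lemma 1, and additivity on the aligned operators (8),
$$\|\Pi_k\mathcal N^{\otimes n}(\rho)\Pi_k\|_{(r)}\le\sum_iw_i\|\mathcal T_{k-i}(|i;u\rangle\langle i;u|)\|_{(r)}=\|\Pi_k\mathcal N^{\otimes n}(|j;u\rangle\langle j;u|)\Pi_k\|_{(r)}.$$
The last operator is aligned. By (7), its eigenvalues are $\mathbb P_j[K=k,B=b]/e_b$, with multiplicity $e_b$, and they are nonincreasing in $b$. These numbers are also the slopes of $F_{j,k}$ on the intervals $(d_{b-1},d_b)$. Both claims follow. ∎

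*Proof of Theorem 1.* By (6), the output states are block diagonal in $k$. Also $\sum_m\operatorname{tr}\Pi_k\Lambda_m=d_k$. Lemma 3 and Jensen's inequality give
$$1-P_{\rm e}\le\sum_k\frac1M\sum_mF_{j,k}(\operatorname{tr}\Pi_k\Lambda_m)\le\sum_kF_{j,k}\Big(\frac{d_k}M\Big)=\mathbb P_j[S\ge\log M].\qquad∎$$

### B. Random coding bound

The next bound is an analogue of the random coding union bound [9]. It uses sequential decoding [16], with the tests ordered by the number of stray photons.

**Theorem 2 (Achievability).** *Let $\varphi$ be a single-mode state with photon-number law $p$. There is a code whose $m$th codeword is $\varphi$ in some mode $u_m$, with vacuum in the orthogonal modes, such that*
$$P_{\rm e}\le\sum_jp(j)\,\mathbb E_j\Big[\min\big\{1,\,4(M-1)e^{-S^-}\big\}\Big].\tag{10}$$

*Proof.* Draw $u_1,\dots,u_M$ independently and uniformly from the unit sphere. The decoder first measures $\hat N$ and obtains $k$. It then performs the binary tests $\{E^{u_m}_{k,b},\,I-E^{u_m}_{k,b}\}$ in lexicographic order of $(b,m)$. It outputs the index $m$ of the first positive test, and outputs $1$ if there is none.

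This measurement is block diagonal in $k$. By (6) and (7), when $m$ is sent we may regard the output as a mixture of the states $E^{u_m}_{k,b}/e_b$, with weights $\sum_jp(j)\mathbb P_j[K=k,B=b]$.

On such a state, decoding succeeds if all tests before $(b,m)$ are negative and test $(b,m)$ is positive. Apply Lemma 2 to this sequence. The tests with index $m$ contribute zero. For $m'\ne m$, Schur's lemma gives
$$\mathbb E\Big[\sum_{b'\le b}E^{u_{m'}}_{k,b'}\Big]=\frac{d_b}{d_k}\,\Pi_k.$$
The expected error on this state is therefore at most $\min\{1,4(M-1)d_b/d_k\}$. Some choice of the vectors does at least as well as the average. ∎

### C. Geometric interpretation

The range of $\sum_{b'\le b}E^u_{k,b'}$ plays the role of a cone with axis $u$. It occupies a fraction $d_b/d_k$ of the shell, and $b/k$ corresponds to the squared sine of its half-angle. As in Shannon's bound [8], the right side of (9) is the probability that noise carries a codeword outside a cone of relative volume $1/M$.

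## IV. Lower Bounds for Maximal Photon-Number Constraints

Codewords may now be superpositions of different shells. For $\delta>0$, define the nonincreasing function
$$f(j)=\mathbb P_j\big[S^+<\log(\delta^2M)\big].\tag{11}$$

**Theorem 3 (Converse, maximal constraint).** *For every $\delta>0$,*
$$\epsilon^\star_{\rm m}(n,M)\ge f(J)-2\delta.\tag{12}$$
*Moreover,*
$$1-\epsilon^\star_{\rm m}(n,M)\le(J+1)\,\mathbb P_J[S\ge\log M].\tag{13}$$

### A. Proof of Theorem 3

The following lemma takes the place of the shell decomposition in [11]. It is a meta-converse with auxiliary state $\sigma=\sum_k\pi_k\Pi_k/d_k$. Superpositions are controlled by a weighted form of the pinching inequality [17].

**Lemma 4.** *Every code with photon-number law $p$ satisfies*
$$P_{\rm e}\ge\sum_jp(j)f(j)-2\delta.$$

*Proof.* Put $r_k=d_k/(\delta^2M\pi_k)$, so that $1-f(j)=\sum_kF_{j,k}(r_k)$. Fix $m$. Write $\omega=\mathcal N^{\otimes n}(\rho_m)$, $q_k=\operatorname{tr}\Pi_k\omega$ and $p_m(j)=\operatorname{tr}\Pi_j\rho_m$.

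Let $A_k$ be the spectral projector of $\Pi_k\omega\Pi_k$ onto the eigenvalues exceeding $q_k/r_k$. Then $\operatorname{tr}A_k\le r_k$. Let $A=\sum_kA_k$. This operator is block diagonal, so (6) and Lemma 3 give
$$\operatorname{tr}A\omega\le\sum_jp_m(j)\big(1-f(j)\big).\tag{14}$$

The positive operator $\omega'=(I-A)\omega(I-A)$ has diagonal blocks bounded by $(q_k/r_k)\Pi_k$. For any vector $v$, the triangle and Cauchy–Schwarz inequalities give
$$\langle v,\omega'v\rangle^{1/2}\le\sum_k\sqrt{\frac{q_k}{r_k}}\,\|\Pi_kv\|\le\Big(\sum_k\frac{\|\Pi_kv\|^2}{r_k}\Big)^{1/2}.$$
That is, $\omega'\le\delta^2M\sigma$.

Now split $\Lambda_m^{1/2}\omega^{1/2}=\Lambda_m^{1/2}A\omega^{1/2}+\Lambda_m^{1/2}(I-A)\omega^{1/2}$ and take Hilbert–Schmidt norms:
$$\sqrt{\operatorname{tr}\Lambda_m\omega}\le\sqrt{\operatorname{tr}A\omega}+\delta\sqrt{M\operatorname{tr}\Lambda_m\sigma}.$$
Take the root mean square over $m$. Using Minkowski's inequality, (14), and $\sum_m\operatorname{tr}\Lambda_m\sigma=1$, we obtain
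$$\sqrt{1-P_{\rm e}}\le\Big(1-\sum_jp(j)f(j)\Big)^{1/2}+\delta.$$
For $a,b\in[0,1]$, the inequality $a\le b+\delta$ implies $a^2\le b^2+2\delta$. This proves the lemma. ∎

Inequality (12) follows because $f$ is nonincreasing.

For (13), let $\rho_{m,j}$ be the normalized block $\Pi_j\rho_m\Pi_j$, or any state on $\mathcal H_j$ if this block vanishes. For every $v$,
$$\langle v,\rho_mv\rangle\le\Big(\sum_{j\le J}\sqrt{p_m(j)\langle v,\rho_{m,j}v\rangle}\Big)^2\le\sum_{j\le J}\langle v,\rho_{m,j}v\rangle.$$
Thus $\rho_m\le\sum_{j\le J}\rho_{m,j}$. For each $j$, apply Theorem 1 to the codewords $\rho_{m,j}$ with the original measurement. This gives $1-P_{\rm e}\le\sum_{j\le J}\mathbb P_j[S\ge\log M]$, and each term is at most the last one. ∎

*Remark.* The occupation constraint of [3], [4] allows $p$ to put a small mass $\delta_n$ above the threshold. By Lemma 4, this lowers the right side of (12) by at most $\delta_n$. Expansion (18) below therefore also holds under that constraint whenever $\delta_n=O(n^{-1/2})$.

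## V. Lower Bounds for Average Photon-Number Constraints

Let $\underline f$ be the lower convex envelope of $f$, that is, the largest convex function on $[0,\infty)$ that does not exceed $f$ at the integers.

**Theorem 4 (Converse, average constraint).** *For every $\delta>0$,*
$$\epsilon^\star_{\rm a}(n,M)\ge\underline f(n\Upsilon)-2\delta.$$

*Proof.* The function $\underline f$ is convex and bounded on a half-line, hence nonincreasing. By Jensen's inequality,
$$\sum_jp(j)f(j)\ge\underline f\Big(\sum_jj\,p(j)\Big)\ge\underline f(n\Upsilon).$$
Apply Lemma 4. ∎

### A. Codes made of coherent states

Call a code *classical* if every codeword is a mixture of coherent states. Let $\tilde{\mathbb P}_s$ be the mixture of the laws $\mathbb P_j$ with $j$ Poisson of mean $s$. Define $\tilde f$ by (11) with $\tilde{\mathbb P}$ in place of $\mathbb P$. It is again nonincreasing.

For integer $s=j$, the law $\tilde{\mathbb P}_j$ is obtained from $\mathbb P_j$ by replacing each $\xi_t$ with the sum of a Poisson(1) number of independent copies of it. This keeps the mean $\tau$ and raises the variance to $\tau(2\nu+1)$. That increase is the difference between (3) and (4).

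The photon number of a coherent state $|\alpha\rangle$ is Poisson with mean $s=\|\alpha\|^2$. For a classical code, Lemma 4 therefore gives
$$P_{\rm e}\ge\mathbb E\big[\tilde f(\lceil s\rceil)\big]-2\delta,\tag{15}$$
where the expectation is over the message and the mixture. Under the average constraint, $\mathbb E\lceil s\rceil\le n\Upsilon+1$. In the other direction, Theorem 2 applied to a coherent state $\varphi$ of mean photon number $j$ gives a classical code whose error probability is at most $\tilde{\mathbb E}_j[\min\{1,4(M-1)e^{-S^-}\}]$.

## VI. Asymptotic Evaluation of the Bounds

Set $s_n=0$ if $\nu>0$, and $s_n=-\frac12\log n$ if $\nu=0$.

**Lemma 5.** *Let $\mathcal X\subset(0,\infty)$ be compact. There is a constant $c$ such that, whenever $x=j/n\in\mathcal X$, $t\in\mathbb R$ and $Z\in\{S^-,\,S,\,S^+-\log n\}$,*
$$\Big|\mathbb P_j\big[Z\ge nC(x)+s_n+t\sqrt{nV(x)}\big]-\mathsf Q(t)\Big|\le\frac c{\sqrt n}.$$
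*The same holds with $\tilde{\mathbb P}_j$ and $\tilde V$ in place of $\mathbb P_j$ and $V$.*

The proof is in Appendix B. We record one consequence. If $U'$ is an independent uniform variable, then
$$\mathbb E_j[\min\{1,4Me^{-S^-}\}]=\mathbb P_j[S^-<\log(4M/U')].$$
The function $\mathsf Q$ is Lipschitz and $\mathbb E\log(1/U')=1$. So if $\log M\le nC(x)+s_n-t\sqrt{nV(x)}$, then
$$\mathbb E_j[\min\{1,4Me^{-S^-}\}]\le\mathsf Q(t)+\frac{c'}{\sqrt n},\tag{16}$$
where $c'$ depends only on $\mathcal X$ and the channel.

### A. Equal and maximal constraints

**Theorem 5 (Dispersion).** *For every $\epsilon\in(0,1)$,*
$$\log M^\star_{\rm e}(n,\epsilon)=nC(\Upsilon)-\sqrt{nV(\Upsilon)}\,\mathsf Q^{-1}(\epsilon)+s_n+O(1),\tag{17}$$
$$\log M^\star_{\rm m}(n,\epsilon)=nC(\Upsilon)-\sqrt{nV(\Upsilon)}\,\mathsf Q^{-1}(\epsilon)+O(\log n).\tag{18}$$
*More precisely, $0\le\log M^\star_{\rm m}-\log M^\star_{\rm e}\le2\log n+O(1)$. For classical codes whose coherent components satisfy $\|\alpha\|^2\le n\Upsilon$, expansion (18) holds with $\tilde V$ in place of $V$.*

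*Proof.* Take $x=J/n=\Upsilon+O(1/n)$. Apply Theorem 2 with $\varphi=|J\rangle\langle J|$, and (16) with $t=\mathsf Q^{-1}(\epsilon-c'/\sqrt n)$. This gives the lower bound in (17), and hence also the one in (18).

Conversely, write $\log M=nC(x)+s_n-t\sqrt{nV(x)}$. Theorem 1 and Lemma 5 give $\epsilon\ge\mathsf Q(t)-c/\sqrt n$. Thus $t\ge\mathsf Q^{-1}(\epsilon)-O(n^{-1/2})$, which proves (17).

Under the maximal constraint, use (12) with $\delta=n^{-1/2}$. Here
$$f(J)=\mathbb P_J[S^+-\log n<\log M-2\log n],$$
so the same argument applies with $\log M-2\log n$ in place of $\log M$.

For classical codes, use (15) with $\lceil s\rceil\le J+1$, and Theorem 2 with a coherent state of mean photon number $J$. ∎

### B. Average constraint

The supporting-line argument below parallels the classical analysis of [10].

**Theorem 6.** *Let $\epsilon\in(0,1)$ and $x=\Upsilon/(1-\epsilon)$. Then*
$$\log M^\star_{\rm a}(n,\epsilon)=nC(x)-\sqrt{V(x)\,n\log n}+O(\sqrt n).\tag{19}$$
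*For classical codes, the same expansion holds with $\tilde V$ in place of $V$.*

*Proof.* Use Lemma 5 and (16) with $\mathcal X=[x/2,2x]$. Throughout, $n$ is sufficiently large.

*Achievability.* Fix $a>x(c'+1)$, and let
$$j=\lfloor nx-a\sqrt n\rfloor,\qquad q=\frac{n\Upsilon}j.$$
Then $(1-\epsilon)\big(1+\frac a{x\sqrt n}\big)\le q\le1$. Following the vacuum-superposition idea of [3], let $\varphi$ be the pure state
$$\sqrt{1-q}\,|0\rangle+\sqrt q\,|j\rangle.\tag{20}$$
Its mean photon number is $n\Upsilon$. Choose the largest $M$ with
$$\log M\le nC(j/n)+s_n-\sqrt{V(j/n)\,n\log n}.$$
Since $\mathsf Q(\sqrt{\log n})\le n^{-1/2}$, Theorem 2 and (16) give
$$1-P_{\rm e}\ge q\Big(1-\frac{c'+1}{\sqrt n}\Big)\ge1-\epsilon.$$
This $M$ has the size claimed in (19).

*Converse.* Let $c_1=c+1+1/x$, and fix $a$ with $(1-\epsilon)a/x>c_1+2$. Write $C'=C'(x)>0$, and suppose that
$$\log M\ge nC(x)-\sqrt{V(x)\,n\log n}+(aC'+1)\sqrt n.$$
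Take $\delta=n^{-1/2}$ and $j_1=nx+a\sqrt n$. We claim that
$$f(j)\ge1-\frac j{j_1}-\frac{c_1}{\sqrt n}\qquad\text{for all integers }j\ge0.\tag{21}$$

Put $y=(j_1-j)/\sqrt n$. For $y\ge0$ we have $1-j/j_1\le y/(x\sqrt n)$. If $y\le1$, the right side of (21) is therefore negative, and the claim holds.

Next let $1<y\le n^{1/4}$. Concavity gives $nC(j/n)\le nC(x)+C'(a-y)\sqrt n$, so
$$\log M-2\log n-s_n-nC(j/n)\ge\sqrt n\,\big(C'y-\sqrt{V(x)\log n}\big).$$
Also $V(j/n)=V(x)+O(n^{-1/4})$. With $\kappa=C'/(2\sqrt{V(x)})$ and $z=\sqrt{\log n}$, Lemma 5 yields
$$f(j)\ge\mathsf Q(z-\kappa y)-\frac c{\sqrt n}.\tag{22}$$
If $\kappa y\ge z$, then $\mathsf Q(z-\kappa y)\ge\frac12\ge y/(x\sqrt n)$. Otherwise, integrate the Gaussian density over $[z-\kappa y,\,z-\kappa y/2]$ to obtain
$$\mathsf Q(z-\kappa y)\ge\frac{\kappa y}{2\sqrt{2\pi}}\,e^{-(z-\kappa/2)^2/2}=\frac{\kappa y}{2\sqrt{2\pi n}}\,e^{\kappa z/2-\kappa^2/8}\ge\frac y{x\sqrt n}.$$
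In both cases (21) follows.

Finally let $y>n^{1/4}$. Then $j\le j_2=\lceil j_1-n^{3/4}\rceil$. Monotonicity and (22) at $j_2$ give
$$f(j)\ge f(j_2)\ge1-\frac{c+1}{\sqrt n}.$$
This completes the proof of (21).

The right side of (21) is affine in $j$, so it also lies below $\underline f$. Theorem 4 now gives
$$P_{\rm e}\ge1-\frac{n\Upsilon}{j_1}-\frac{c_1+2}{\sqrt n}=\epsilon+\frac{(1-\epsilon)a/x-c_1-2}{\sqrt n}+O\Big(\frac1n\Big)>\epsilon.$$
Hence no code of this size has $P_{\rm e}\le\epsilon$.

*Classical codes.* Repeat both arguments with $\tilde{\mathbb P}$, $\tilde f$ and $\tilde V$. Replace (20) by the mixture of the vacuum, with weight $1-q$, and a coherent state of mean photon number $j$. In the converse, use (15). The extra photon in $\mathbb E\lceil s\rceil$ affects only the $O(1/n)$ term. ∎

Each codeword built from (20) has mean photon number $n\Upsilon$. So (19) also holds when the mean constraint is imposed on every codeword separately.

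### C. Strong converse exponent

Let $I_\xi(z)=\sup_\theta\{\theta z-\log\mathbb Ee^{\theta\xi_1}\}$, and define $I_\zeta$ likewise. The moment generating functions are
$$\mathbb Ee^{\theta\zeta_1}=\frac1{1+\nu-\nu e^\theta},\qquad\mathbb Ee^{\theta\xi_1}=1-\eta+\frac{\eta e^\theta}{1+\nu-\nu e^\theta}$$
when $\nu e^\theta<1+\nu$, and are infinite otherwise.

**Theorem 7.** *For $R>0$, $M=\lceil e^{nR}\rceil$ and $i\in\{\rm e,m\}$,*
$$\lim_{n\to\infty}-\frac1n\log\big(1-\epsilon_i^\star(n,M)\big)=\min_{\ell,b\ge0}\Big\{\Upsilon I_\xi\Big(\frac\ell\Upsilon\Big)+I_\zeta(b)+\big[R-g(\ell+b)+g(b)\big]^+\Big\}.\tag{23}$$

*Proof.* By Chernoff's bound, there is a constant $A$ with $\mathbb P_J[K>An]\le e^{-n(R+1)}$ for large $n$. Define
$$\Psi_n=\mathbb E_J\Big[\min\Big\{1,\frac{d_K}{Md_B}\Big\}\mathbf 1\{K\le An\}\Big].$$

Since $D\ge Ue_B$, we have $\mathbb P_J[S\ge\log M\mid K,B]\le\min\{1,d_K/(Me_B)\}$. On $\{K\le An\}$, the ratio $d_B/e_B$ is bounded. So (13) gives
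$$1-\epsilon^\star_{\rm m}\le O(n)\big(\Psi_n+e^{-n(R+1)}\big).$$

For the reverse bound, fix $b\le k\le An$ and put $M'=\min\{M,\lceil d_k/(8d_b)\rceil\}$. Theorem 2 gives an equal-constraint code of size $M'$ with success probability at least $\frac12\mathbb P_J[K=k,B=b]$. Append $M-M'$ codewords that are never decoded. The success probability is then at least
$$\frac1{16}\,\mathbb P_J[K=k,B=b]\,\min\Big\{1,\frac{d_k}{Md_b}\Big\}.$$
There are $O(n^2)$ pairs $(k,b)$, so $1-\epsilon^\star_{\rm e}\ge\Psi_n/O(n^2)$.

Uniformly for $0\le k\le An$, we have $\log d_k=ng(k/n)+O(\log n)$. Both success probabilities therefore agree, up to polynomial factors, with
$$\mathbb E_J\Big[e^{-n[R-g(K/n)+g(B/n)]^+}\Big].$$
This expectation is at least $e^{-nR}$, so the terms $e^{-n(R+1)}$ are negligible.

The limiting cumulant generating function of $(L,B)/n$ is $\Upsilon\log\mathbb Ee^{\theta_1\xi_1}+\log\mathbb Ee^{\theta_2\zeta_1}$. It is lower semicontinuous and essentially smooth. By the Gärtner–Ellis theorem [18], $(L,B)/n$ obeys a large deviation principle with good rate function $\Upsilon I_\xi(\ell/\Upsilon)+I_\zeta(b)$. The function $[R-g(\ell+b)+g(b)]^+$ is bounded and continuous on $[0,\infty)^2$, so Varadhan's lemma [18] gives (23). ∎

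## VII. Numerical Examples

The table evaluates (1)–(4) at $\Upsilon=1$. Capacities are in nats and variances in squared nats.

| Channel | $\tau$ | $\nu$ | $C$ | Optimal $V$ | Classical $\tilde V$ | Variance (2) |
|---|---|---|---|---|---|---|
| Pure loss | 0.9 | 0 | 1.314 | 0.050 | 0.502 | 0.955 |
| Pure loss | 0.5 | 0 | 0.955 | 0.302 | 0.603 | 0.905 |
| Thermal loss | 0.5 | 0.5 | 0.432 | 0.484 | 0.604 | – |
| Amplifier | 2 | 1 | 0.863 | 0.494 | 0.825 | – |

For pure loss, $V/\tilde V=1-\eta$. In the normal approximation with $\epsilon<1/2$, the blocklength needed to reach a given fraction of capacity is proportional to the variance. At $\eta=0.9$, it is ten times shorter for number-state codes than for the best coherent-state codes.

As a check, let $\tau=1$ and $\Upsilon=P\nu$, and let $\nu\to\infty$. Then both $V$ and $\tilde V$ tend to $P(P+2)/(1+P)^2$, the dispersion of the classical complex Gaussian channel.

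## VIII. Discussion

The shell decomposition of [11] extends to bosonic channels once each shell is optimized by majorization and superpositions are controlled by Lemma 4. All the bounds then depend only on two independent classical counts, $L$ and $B$. One family of codes attains the limits in Theorems 5–7: place a number state, possibly superposed with the vacuum, in a randomly chosen mode.

Under the same average constraint, such codes carry
$$\Big(\sqrt{\tilde V(x)}-\sqrt{V(x)}\Big)\sqrt{n\log n}+O(\sqrt n)$$
more nats than the best classical code, for every $\epsilon\in(0,1)$ and $x=\Upsilon/(1-\epsilon)$. The gain comes from removing the Poisson fluctuation of the transmitted photon number.

Some refinements remain open. Under a maximal constraint, the coefficient of $\log n$ is located only within an interval of length two. The $O(\sqrt n)$ term in (19) is not identified. The reliability function below capacity and phase-sensitive channels are not treated here.

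## Appendix A: Proof of Lemma 1

This is the argument of [12] in our notation. We use induction on $s$, for all $i$ simultaneously. The case $s=0$ says that $\|\rho\|_{(r)}\le\min\{r,1\}$. For $s\ge1$, convexity lets us assume $\rho=|\psi\rangle\langle\psi|$.

The nonzero eigenvalues of $\mathcal T_s(\rho)$ are those of the Gram matrix
$$(\Gamma_\psi)_{\mathbf s,\mathbf s'}=\frac{\langle\psi|\hat a^{\mathbf s}(\hat a^\dagger)^{\mathbf s'}|\psi\rangle}{\sqrt{\mathbf s!\,\mathbf s'!}},\qquad|\mathbf s|=|\mathbf s'|=s.$$
View it as an operator on $\mathcal H_s$ in the number basis. The normal-ordering identity
$$\hat a^{\mathbf s}(\hat a^\dagger)^{\mathbf s'}=\sum_{\mathbf c}\mathbf c!\binom{\mathbf s}{\mathbf c}\binom{\mathbf s'}{\mathbf c}(\hat a^\dagger)^{\mathbf s'-\mathbf c}\,\hat a^{\mathbf s-\mathbf c}$$
gives
$$\Gamma_\psi=\Pi_s+\sum_{t=1}^s\mathcal T_{s-t}(\gamma_t),\qquad(\gamma_t)_{\mathbf t,\mathbf t'}=\frac{\langle\psi|(\hat a^\dagger)^{\mathbf t'}\hat a^{\mathbf t}|\psi\rangle}{\sqrt{\mathbf t!\,\mathbf t'!}}.$$
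Each $\gamma_t$ is a positive operator on $\mathcal H_t$ with trace $\binom it$.

Take $u$ to be the first mode. For $\psi=|i;u\rangle$, we have $\gamma_t=\binom it|t;u\rangle\langle t;u|$. By the induction hypothesis, this choice maximizes $\|\mathcal T_{s-t}(\gamma_t)\|_{(r)}$ for every $t\ge1$. By (8), it also makes all the summands of $\Gamma_\psi$ aligned. Subadditivity for general $\psi$, and additivity for $|i;u\rangle$, complete the induction. ∎

## Appendix B: Proof of Lemma 5

The argument is the same for $\mathbb P_j$ and $\tilde{\mathbb P}_j$. Constants denoted $c$ depend only on $\mathcal X$ and the channel, and we may assume that $n$ is large. Put
$$X=\frac{L-\mathbb EL}{\sqrt n},\qquad Y=\frac{B-\mathbb EB}{\sqrt n},\qquad W=\sqrt n\,\big(\lambda_1X-(\lambda_0-\lambda_1)Y\big).$$
If $\nu=0$, then $B=0$ and the term in $Y$ is omitted.

The variable $W$ is a sum of $j+n$ independent centered variables with bounded third moments. Its variance is $nV(x)+O(1)$, and $V$ is bounded away from zero on $\mathcal X$. The Berry–Esseen theorem gives
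$$\sup_t\Big|\mathbb P\big[W\ge t\sqrt{nV(x)}\big]-\mathsf Q(t)\Big|\le\frac c{\sqrt n}.\tag{24}$$

By Chebyshev's inequality, the event $\mathcal E=\{|X|+|Y|\le n^{1/4}\}$ fails with probability at most $c/\sqrt n$. Stirling's formula gives
$$\log d_k=ng(k/n)-\tfrac12\log n+O(1),$$
uniformly for $k/n$ in compact subsets of $(0,\infty)$. Also $d_0=1$.

We have $\mathbb EK=n(\tau x+\nu)$, $\mathbb EB=(n-1)\nu$ and $g'(y)=\log(1+1/y)$. Taylor's theorem therefore shows that, on $\mathcal E$,
$$|S^--nC(x)-s_n-W|\le c(1+X^2+Y^2).$$
On the same event, $0\le S-S^-\le c+\log(1/U)$ and $|\log\pi_K+\log n|\le c$. So each of the three choices of $Z$ satisfies, on $\mathcal E$,
$$|Z-nC(x)-s_n-W|\le\Delta:=c\big(1+\log(1/U)+X^2+Y^2\big).$$
In view of (24), it remains to show that $\sup_w\mathbb P[|W-w|\le\Delta]\le c/\sqrt n$.

Split the independent summands of $L$ and $B$ into two groups, each containing at least $\lfloor j/2\rfloor$ of the $\xi_t$. Write accordingly $X=X_1+X_2$, $Y=Y_1+Y_2$ and $W=W_1+W_2$. Then
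$$\Delta\le\max\{\Delta_1,\Delta_2\},\qquad\Delta_i=4c\big(1+\log(1/U)+X_i^2+Y_i^2\big).$$
Condition on $U$ and on group $i$. The variable $W_{3-i}$ is independent of both and has variance of order $n$. By Berry–Esseen, it falls in any given interval of length $2\Delta_i$ with probability at most $c(1+\Delta_i)/\sqrt n$. Since $\mathbb E\Delta_i$ is bounded, a union bound over $i=1,2$ finishes the proof. ∎
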